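# The expert prediction PDE gives the minimax regret up to a vanishing additive error, for any number of experts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar, Ekren and Zhang proved that the minimax regret with four experts and $M$ rounds is $\sqrt{\pi M/8}+o(\sqrt M)$, and gave strategies that are optimal to that order. We prove that for every number $N$ of experts the minimax regret is $c_N\sqrt M+O_N(M^{-1/2}\log M)$, where $c_N$ is the constant given by the limiting PDE. We construct strategies for both players with this accuracy, and show that for four experts the comb adversary attains it. We also obtain the error $O_N(\sqrt\delta)$ for geometric stopping with parameter $\delta$, and the exact three-expert minimax regret for every horizon.

## 1. Introduction

### 1.1 The problem

Fix $N\ge2$. Let $H=\{0,1\}^N$, let $\mathcal P$ be the set of probability vectors in $\mathbb R^N$, and put $\Phi(x)=\max_i x_i$ and $\operatorname{osc}(x)=\max_i x_i-\min_i x_i$.

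In each round the player follows an expert drawn from some $p\in\mathcal P$. Simultaneously, the adversary chooses the vector $v\in H$ of the experts' gains. If $x$ is the vector of initial regrets, the minimax expected regret after $M$ rounds is
$$V_M=\mathcal T^M\Phi,\qquad \mathcal Tf(x)=\min_{p\in\mathcal P}\max_{v\in H}\,[f(x+v)-p\cdot v].$$

The continuum value with time $t$ remaining is
$$u(t,x)=\sup_\sigma \mathbb E\,\Phi(X_t),\qquad X_t=x+\int_0^t\sigma_r\,dW_r. \tag{1.1}$$
Here $W$ is a scalar Brownian motion and $\sigma$ is progressively measurable with values in $H$. The function $u$ is the viscosity solution of
$$\partial_tu=\tfrac12\max_{v\in H}\partial_v^2u,\qquad u(0,\cdot)=\Phi;$$
see [DK, BEZ]. Write $c_N=u(1,0)$, so that $u(t,0)=c_N\sqrt t$.

### 1.2 Previous results

Drenska and Kohn [DK] proved that $V_M(\sqrt Mx)/\sqrt M\to u(1,x)$. The following is known about the constant and the error at the origin.

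| $N$ | $c_N$ | $V_M(0)-c_N\sqrt M$ | Source |
|---|---|---|---|
| 2 | $1/\sqrt{2\pi}$ | known exactly | Cover [Co] |
| 3 | $\sqrt{8/(9\pi)}$ | $O(\log M)$ | Kobzar, Kohn and Wang [KKW], after $O(\log^2M)$ in [ABG] |
| 4 | $\sqrt{\pi/8}$ | $o(\sqrt M)$ as stated; the proof gives $O(\log M)$ | Bayraktar, Ekren and Zhang [BEZ] |
| 5 | $45\pi^{3/2}/(256\sqrt2)$ | $o(\sqrt M)$ | Calder and Drenska [CD2] |
| $\ge6$ | no formula known | $o(\sqrt M)$ | [DK] |

The logarithmic bounds rest on explicit solutions. For $N\ge6$, no rank-based adversary is globally optimal, and classical regularity is open [CD3]. General convergence rates for Bellman equations with Lipschitz data, such as [K2, HL], correspond in this normalization to errors that grow like a power of $M$. To our knowledge, the error was not known to be bounded for any $N\ge3$.

### 1.3 New results

**Theorem 1.** There is an absolute constant $C$ such that, for all $N\ge2$, $M\ge1$ and $x\in\mathbb R^N$,
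$$u(M,x)-C\,2^Nc_N\Big(1+\frac{\operatorname{osc}(x)^2}{M}\Big)\frac{1+\log M}{\sqrt M}\ \le\ V_M(x)\ \le\ u\big(M+1+\tfrac14\log M,\ x\big). \tag{1.2}$$
Moreover, as $M\to\infty$,
$$V_M(0)=c_N\sqrt M+O_N\Big(\frac{\log M}{\sqrt M}\Big),\qquad \sup_{x\in\mathbb R^N}|V_M(x)-u(M,x)|=O_N\Big(\frac{\log^2M}{\sqrt M}\Big). \tag{1.3}$$

The player guarantees the upper bound by averaging the probability matching rule $\nabla u$ of [GPS, BEZ] over a random horizon; see (3.2). Neither the law of this horizon nor the time shift in (1.2) depends on $N$. The lower bound is guaranteed by an oblivious adversary.

The uniform rate in (1.3) is optimal up to logarithms for every $N$. Indeed, sending all but two experts far behind reduces the problem to $N=2$. There $V_M(0)=\frac12\mathbb E|S_M|$, where $S$ is simple random walk [Co], and this differs from $\sqrt{M/(2\pi)}$ by a quantity of exact order $M^{-1/2}$.

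For four experts, the *balanced comb* adversary advances either the experts ranked first and third or those ranked second and fourth, each with probability $1/2$.

**Theorem 2.** Let $N=4$ and $x=0$. Against every player, the balanced comb adversary forces expected regret
$$R_M=\sqrt{\pi M/8}+O(M^{-1/2}).$$
Hence
$$\sqrt{\pi M/8}-O(M^{-1/2})\ \le\ R_M\ \le\ V_M(0)\ \le\ \sqrt{\tfrac\pi8\big(M+1+\tfrac14\log M\big)}.$$

In the geometric game, play stops before each round with probability $\delta$. Its value $V^\delta$ is the unique solution of $V^\delta=\delta\Phi+(1-\delta)\mathcal TV^\delta$ with $V^\delta-\Phi$ bounded. Put
$$w_\lambda(x)=\sup_\sigma\mathbb E\int_0^\infty\lambda e^{-\lambda t}\Phi(X_t)\,dt,\qquad \gamma_N=w_1(0).$$
It is known that $V^\delta(0)=\gamma_N\delta^{-1/2}+o(\delta^{-1/2})$ [DK]. The discrete game is solved for $N\le3$ [GPS], and $\gamma_N$ is known for $N=4$ [BEZ′] and $N=5$ [CD1, BEK].

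**Theorem 3.** For all $N\ge2$, $0<\delta\le\frac12$ and $x\in\mathbb R^N$,
$$w_\delta(x)-2^N\gamma_N\sqrt\delta\ \le\ V^\delta(x)\ \le\ w_\delta(x).$$

For $N\le5$ one has $c_N=2\gamma_N/\sqrt\pi$ [BEZ, CD2]. Theorems 1 and 3 therefore strengthen the "finite versus geometric" law, for these $N$, from a limit of ratios to
$$V_M(0)-\tfrac2{\sqrt\pi}V^{1/M}(0)=O(M^{-1/2}\log M).$$

**Theorem 4.** For $N=3$ and every $M\ge1$,
$$V_M(0)=\tfrac23\,\mathbb E|S_M|+\tfrac13\,\mathbb P(S_M=0).$$
In particular, $V_M(0)=c_3\sqrt{M+1/2}+O(M^{-3/2})$.

We do not evaluate $c_N$ for $N\ge6$, and we do not know whether the logarithms in Theorem 1 are necessary.

## 2. Properties of the continuum value

We use two standard facts from stochastic control [K1, Chapter 3].

- The supremum in (1.1) may be restricted to right-continuous controls that are piecewise constant on a deterministic time grid.
- For every control and every stopping time $\theta\le t$,
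$$\mathbb E\Phi(X_t)\le\mathbb E\,u(t-\theta,X_\theta)\le u(t,x). \tag{2.1}$$

The discounted version of (2.1) holds for $w_\lambda$. Taking constant controls gives, in the sense of distributions,
$$\tfrac12\partial_v^2u\le\partial_tu,\qquad \tfrac12\partial_v^2w_\lambda\le\lambda(w_\lambda-\Phi)\qquad(v\in H). \tag{2.2}$$

Let $\mathcal C$ be the class of convex, coordinatewise nondecreasing functions with $f(x+a\mathbf 1)=f(x)+a$ for all real $a$. It contains $u(t,\cdot)$ and $w_\lambda$. The operator $\mathcal T$ preserves $\mathcal C$, is monotone, and commutes with adding constants. Averaging the moves $v$ and $\mathbf 1-v$ gives
$$\mathcal Tf(x)\ge\tfrac12[f(x+v)+f(x-v)]\qquad(f\in\mathcal C,\ v\in H). \tag{2.3}$$

The main structural fact is that $u$ is jointly convex in $(\sqrt t,x)$. By Brownian scaling and symmetry,
$$U(r,x):=u(r^2,x)=\sup_\sigma\mathbb E\,\Phi\Big(x+r\int_0^1\sigma\,dW\Big),\qquad r\in\mathbb R.$$
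So $U$ is convex on $\mathbb R\times\mathbb R^N$, even in $r$, and positively homogeneous. Since $\Phi$ is subadditive,
$$0\le U(r',x)-U(r,x)\le c_N(r'-r)\qquad(0\le r\le r'). \tag{2.4}$$

Let $u^\epsilon$ be a space-time mollification of $u$ that samples only later times. It is smooth for $t\ge0$, belongs to $\mathcal C$ for each $t$, satisfies the first inequality of (2.2) pointwise, and converges uniformly to $u$.

Part (a) of the next lemma is the parabolic counterpart of the $C^{1,1}$ estimate in [CD3].

**Lemma 1.** (a) For $t>0$, the gradient $\nabla u(t,x)$ exists, is continuous in $(t,x)$, and lies in $\mathcal P$. Moreover,
$$0\le u(t,x+z)-u(t,x)-\nabla u(t,x)\cdot z\le \frac{c_N\operatorname{osc}(z)^2}{2\sqrt t}.$$

(b) Fix $M\ge1$ and $x$, and put
$$\Lambda=\frac{c_N}{\sqrt M}\Big(1+\frac{\operatorname{osc}(x)^2}M\Big),\qquad b(h)=u(M+h,x)-u(M,x)\quad(h\ge-M).$$
On $h\ge-3M/4$ the function $b$ is $\Lambda$-Lipschitz, and there is $\ell\in[0,\Lambda]$ such that $|b(h)-\ell h|\le\Lambda h^2/M$.

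*Proof.* (a) By (2.2) and (2.4), $0\le\partial_v^2u^\epsilon\le c_N/\sqrt t$ for $v\in H$. At each point, $z\mapsto(\partial_z^2u^\epsilon)^{1/2}$ is a seminorm that vanishes on $\mathbf 1$. Modulo $\mathbf 1$, any $z$ is a nonnegative combination of vectors in $H$ with total weight $\operatorname{osc}(z)$. Hence
$$0\le\partial_z^2u^\epsilon\le c_N\operatorname{osc}(z)^2/\sqrt t.$$
Letting $\epsilon\to0$ shows that $u(t,\cdot)\in C^{1,1}$, with the stated bound. The gradient lies in $\mathcal P$ because $u(t,\cdot)\in\mathcal C$. It is jointly continuous because $\nabla u(t,x)=\nabla u(1,x/\sqrt t)$.

(b) Let $s=\sqrt M$ and $r=\sqrt{M+h}\ge s/2$. The Lipschitz bound follows from (2.4). Write $U(r,x)=r\,u(1,x/r)$ and apply (a) at the point $x/s$. This gives
$$0\le b(h)-\partial_rU(s,x)(r-s)\le\frac{c_N\operatorname{osc}(x)^2(r-s)^2}{2rs^2}\le\frac{\Lambda h^2}M.$$
Put $\ell=\partial_rU(s,x)/(2s)\in[0,\Lambda]$. Then
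$$\ell h-\partial_rU(s,x)(r-s)=\ell(r-s)^2\in[0,\Lambda h^2/M].$$
Subtracting the two displays proves the claim. ∎

## 3. The player's strategy

We compare one round of the game with a reflected Brownian motion stopped at a square-root boundary.

**Lemma 2.** Let $G$ be a standard normal variable, and for $t\ge0$ let
$$\tau(t)=\tfrac\pi2\big(\mathbb E|1+\sqrt t\,G|\big)^2 .$$
Then $\mathcal T[u(t,\cdot)]\le u(\tau(t),\cdot)$. The function $\tau$ is nondecreasing, $\tau(0)=\pi/2$, and $\tau(t)\le t+1+\frac1{4t}$ for $t>0$.

*Proof.* Write $\tau=\tau(t)$. Let $B$ be a Brownian motion started at $0$, and let $L$ be its local time at $0$, so that $d|B|=\operatorname{sgn}(B)\,dB+dL$. For $t>0$ put
$$\vartheta=\inf\{r\ge0:\ |B_r|\ge\sqrt{(\tau-r)/t}\,\}\le\tau.$$
The strong Markov property gives
$$\sqrt{2\tau/\pi}=\mathbb E|B_\tau|=\mathbb E\sqrt{(\tau-\vartheta)/t}\;\cdot\;\mathbb E|1+\sqrt t\,G|.$$
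By the definition of $\tau$, it follows that
$$\mathbb E\sqrt{\tau-\vartheta}=\sqrt t,\qquad \mathbb EL_\vartheta=\mathbb E|B_\vartheta|=1. \tag{3.1}$$
For $t=0$, (3.1) holds with $\vartheta=\tau=\pi/2$. Define
$$p(t,x)=\mathbb E\int_0^\vartheta\nabla u(\tau-r,x)\,dL_r. \tag{3.2}$$
By (3.1) and Lemma 1(a), $p(t,x)\in\mathcal P$.

Fix $v\in H$ and apply Itô's formula to $u^\epsilon(\tau-r,x+|B_r|v)$. The $dr$ term is nonpositive by (2.2), and $dL$ is carried by $\{B=0\}$. Take expectations and let $\epsilon\to0$. The gradients are bounded and converge for $r<\tau$, and $dL$ has no atoms. We obtain
$$\mathbb E\,U\big(\sqrt{\tau-\vartheta},\,x+|B_\vartheta|v\big)\le u(\tau,x)+p(t,x)\cdot v.$$
By Jensen's inequality and (3.1), the left side is at least $U(\sqrt t,x+v)=u(t,x+v)$. Since $p(t,x)$ does not depend on $v$, the first claim follows.

The function $r\mapsto\mathbb E|1+rG|$ is even and convex, so $\tau$ is nondecreasing. The even function $y\mapsto\mathbb E|y+\sqrt tG|$ equals $\sqrt{2t/\pi}$ at $0$ and has second derivative at most $\sqrt{2/(\pi t)}$. Thus $\sqrt{\tau(t)}\le\sqrt t+1/(2\sqrt t)$. ∎

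Iterating Lemma 2 gives, for $t>0$,
$$\mathcal T^m[u(t,\cdot)]\le u\Big(t+m+\frac14\sum_{i=0}^{m-1}\frac1{t+i},\ \cdot\Big). \tag{3.3}$$
Now $V_1\le u(\pi/2,\cdot)$. Applying (3.3) with $t=\pi/2$ and $m=M-1$ proves the upper bound in (1.2), because
$$\tfrac\pi2-1+\tfrac14(1+\log M)\le1+\tfrac14\log M.$$
Explicitly, set $t_0=0$ and $t_{m+1}=\tau(t_m)$. The player uses $p(t_m,x)$ at state $x$ when $m+1$ rounds remain.

We record a consequence for later use. Apply (3.3) with $t=r^2$, or with $t=r^2+1$ after using monotonicity in $t$. For every real $r$ this gives
$$\mathcal T^m[U(r,\cdot)]\le u(r^2+m+e,\cdot),\qquad e=\min\Big\{\frac m{4r^2},\ 1+\frac{\sqrt m}2\Big\}. \tag{3.4}$$

## 4. The adversary's strategy

Put $K=2^N$. A *coin strategy* is a random sequence $(v_i,\varepsilon_i)\in H\times\{\pm1\}$ in which each $\varepsilon_i$ is a fair sign independent of $(v_1,\dots,v_i,\varepsilon_1,\dots,\varepsilon_{i-1})$. The adversary plays $v_i$ if $\varepsilon_i=1$, and $\mathbf 1-v_i$ otherwise.

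This adversary is balanced in the sense of [GPS]: every player gains $1/2$ per round in expectation. So the expected regret of every player is $\mathbb E\Phi(Y)$, where $Y=x+\sum_i\varepsilon_iv_i$ is the *endpoint* of the strategy. For an $M$-round coin strategy we therefore have $V_M(x)\ge\mathbb E\Phi(Y)$.

### 4.1 From controls to coin strategies

We run one Skorokhod embedding for each direction $v$. The steps are ordered by the times at which they *begin*, which keeps the coins fair.

**Lemma 3.** Let $y\in\mathbb R^N$, $t>0$, $m\ge1$ and $\alpha>0$. There are an $m$-round coin strategy and a random vector $\xi=(\xi_1,\dots,\xi_m)$ with the following properties.

1. The $\xi_i$ are independent copies of the exit time of Brownian motion from $(-1,1)$. In particular they have mean $1$ and variance $2/3$.
2. Each $\varepsilon_i$ is independent of $(\xi,v_1,\dots,v_i,\varepsilon_1,\dots,\varepsilon_{i-1})$.
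3. With $Y=y+\sum_i\varepsilon_iv_i$ and $\Theta=\sum_i\xi_i$,
$$\mathbb E\,u\big((t+2K-\Theta)_+,Y\big)\ge u(t,y)-\alpha.$$

*Proof.* Choose a right-continuous, piecewise constant control $\sigma$ such that $\mathbb E\Phi(X_t)\ge u(t,y)-\alpha$ when $X_0=y$. Extend it to be constant after time $t$.

*Construction.* We open *jobs* $1,2,\dots$ at stopping times $0=\theta_1<\theta_2<\cdots$, as follows.

- Job $i$ has type $v_i=\sigma_{\theta_i}$. While it is open, it is *active* exactly when $\sigma=v_i$.
- Let $Z^i_r=\int_0^r\mathbf 1_{\{\text{job }i\text{ is active}\}}\,dW$. Job $i$ closes when $|Z^i|$ reaches $1$.
- The time $\theta_{i+1}$ is the first time after $\theta_i$ at which none of the jobs $1,\dots,i$ is active.

By right-continuity, none of the jobs $1,\dots,i$ is active at the time $\theta_{i+1}$ itself. So at any time at most one job of each type is open, and exactly one job is active.

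Put $\theta=\theta_{m+1}$. Since $|Z^i|\le1$, we have $\mathbb E\theta\le\sum_{i\le m}\mathbb E\langle Z^i\rangle_\infty\le m$. At time $\theta$ we change the rule. No further job is opened, and the jobs still open are made active one after another, each until it closes.

Let $\varepsilon_i=Z^i_\infty$ and $\xi_i=\langle Z^i\rangle_\infty$. The last job closes at time $\Theta$, and
$$X_r=y+\sum_{i\le m}v_iZ^i_r\qquad(r\le\theta).$$

*Properties 1 and 2.* The $Z^j$ are bounded continuous martingales with zero mutual covariation. Hence, for $k_j>0$ and $\varphi_j\in\{\cosh,\sinh\}$, the process
$$\prod_{j\le m} e^{-k_j^2\langle Z^j\rangle_r/2}\,\varphi_j(k_jZ^j_r)$$
is a bounded martingale. Taking every $\varphi_j=\cosh$ gives
$$\mathbb E\prod_je^{-k_j^2\xi_j/2}=\prod_j\frac1{\cosh k_j},$$
which is property 1.

If $\varphi_i=\sinh$, the martingale vanishes at time $\theta_i$. Therefore, for every index set $J$ not containing $i$,
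$$\mathbb E\Big[\varepsilon_i\prod_{j\in J}\varepsilon_j\prod_{j\le m}e^{-k_j^2\xi_j/2}\ \Big|\ \mathcal F_{\theta_i}\Big]=0.$$
By uniqueness of Laplace transforms, $\varepsilon_i$ has conditional mean zero given $\mathcal F_{\theta_i}$, $\xi$ and the other signs. Since $v_1,\dots,v_i$ are $\mathcal F_{\theta_i}$-measurable, property 2 follows.

*Property 3.* Apply (2.1) at time $\theta\wedge t$. Since $\Phi(X_{r\wedge\theta})$ is a bounded submartingale,
$$u(t,y)-\alpha\le\mathbb E\,u\big((t-\theta)_+,X_\theta\big). \tag{4.1}$$
Also $\mathbb E[Y\mid\mathcal F_\theta]=X_\theta$.

Given $\mathcal F_\theta$, the variable $\Theta-\theta$ is a sum of at most $K$ independent exit times from $(-1,1)$. From a starting point $z$, such a time has mean $1-z^2$ and variance $\frac23(1-z^4)$. So on $\{\theta\le t\}$, the variable $Q=t+2K-\Theta$ has conditional mean $\mu\ge t-\theta+K$ and conditional variance at most $K$.

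Hölder's inequality, in the form $\mathbb EQ_+\le(\mathbb EQ_+^{1/2})^{2/3}(\mathbb EQ_+^2)^{1/3}$, now gives on this event
$$\big(\mathbb E[\sqrt{Q_+}\mid\mathcal F_\theta]\big)^2\ge\frac{\mu^3}{\mu^2+K}\ge\mu-\frac K\mu\ge t-\theta.$$
Thus $\mathbb E[\sqrt{Q_+}\mid\mathcal F_\theta]\ge\sqrt{(t-\theta)_+}$ almost surely. Joint convexity of $U$ and (2.4) give
$$\mathbb E[u(Q_+,Y)\mid\mathcal F_\theta]\ge u((t-\theta)_+,X_\theta).$$
Together with (4.1), this is property 3. ∎

### 4.2 Halving the remaining time

The clock $\Theta$ fluctuates by order $\sqrt m$, so one application of Lemma 3 is not accurate enough. We apply it repeatedly, each time to half of the remaining rounds. Convexity lets us use the *upper* bound (3.4) to control the cost of the fluctuations.

Fix $M$ and $x$, and take $\Lambda$, $b$ and $\ell$ from Lemma 1(b). Set
$$h=100\sqrt K,\qquad \kappa=10^5\sqrt K\,\Lambda,\qquad n_*=10^{10}K.$$
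For $n\le M$, call a finitely valued random vector $Y$ *$n$-good* if $F(r)=\mathbb EU(r,Y)$ satisfies
$$F(r)\le F(\sqrt n)+b(r^2-n)+\kappa\,|r-\sqrt n|\qquad\text{for all }r\ge0. \tag{4.2}$$
By the definition of $b$, the constant vector $x$ is $M$-good.

**Lemma 4.** Let $2n_*\le n\le M$, $n'=\lfloor n/2\rfloor$ and $m=n-n'$. A coin strategy with an $n$-good endpoint $Y$ can be extended by $m$ rounds so that the new endpoint $Y'$ is $n'$-good and
$$\mathbb Eu(n',Y')\ge\mathbb Eu(n,Y)-\kappa h/20. \tag{4.3}$$

*Proof.* Given $Y=y$, continue with the strategy of Lemma 3, using fresh randomness, $t=n$ and $\alpha=\Lambda$. The law of $\xi$ does not depend on $y$, so $\xi$ is independent of $Y$. Put
$$s=\sqrt{n'},\qquad A=F(\sqrt n),\qquad f(r)=\mathbb E[U(r,Y')\mid\xi],\qquad \widetilde F(r)=\mathbb Ef(r).$$
Since $Y'$ takes finitely many values, $f$ is a random convex function on $\mathbb R$. Note that
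$$s^2\le m\le2s^2,\qquad s^2\le M/2,\qquad h\le s,\qquad\kappa\le\Lambda s.$$

From now on $y$ denotes a real number. Write $\beta(y)=b(2sy+y^2)$. We claim that
$$|\beta(y)-2\ell sy|\le6\Lambda y^2\qquad(y\in\mathbb R). \tag{4.4}$$
The argument of $b$ is at least $-M/2$, so Lemma 1(b) applies. For $|y|\le s$, the left side of (4.4) is at most $\ell y^2+9\Lambda s^2y^2/M$. For $|y|\ge s$, the Lipschitz bound shows that it is at most $3\Lambda y^2+2\Lambda y^2$. This proves (4.4).

*Step 1: an upper bound on $f$.* Let $r=s+y$ and $z=\min(|y|,s)$. Condition on $\xi$ and use property 2 together with (2.3) in each of the $m$ rounds. Then (3.4) gives
$$f(r)\le F\big(\sqrt{r^2+m+e}\big).$$
By (4.2) and the Lipschitz bound on $b$,
$$f(r)\le A+\beta(y)+\kappa\big|\sqrt{r^2+m}-\sqrt{s^2+m}\big|+\Big(\Lambda+\frac\kappa{2\sqrt m}\Big)e.$$

The function $r\mapsto\sqrt{r^2+m}$ is 1-Lipschitz, and its slope on $[0,2s]$ is at most $2/\sqrt5<0.9$. So the absolute value above is at most $|y|-0.1z$.

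If $|r|\ge s/2$, then $e\le2$. Otherwise $z\ge s/2$, and $e\le1+s/\sqrt2\le1+2z$. In both cases the last term is at most $4\Lambda(1+z)\le4\Lambda+0.01\kappa z$.

Hence, almost surely, for all real $y$,
$$f(s+y)\le A+\beta(y)+\kappa|y|-0.09\,\kappa\min(|y|,s)+4\Lambda. \tag{4.5}$$

*Step 2: proof of (4.3).* Put $D=m+2K-\Theta$ and $\eta=\sqrt{(s^2+D)_+}-s$. Both are functions of $\xi$, so property 3 says that
$$\mathbb Ef(s+\eta)\ge A-\Lambda.$$
We have $\mathbb ED=2K$ and $\mathbb ED^2=4K^2+2m/3\le5Ks^2$. Moreover,
$$|\eta|\le |D|/s,\qquad 2s\eta\le(s^2+D)_+-s^2\le D+D^2/s^2.$$
Thus $\mathbb E\eta^2\le5K$ and $2s\,\mathbb E\eta\le7K$.

By convexity, $f(s)\ge2f(s+\eta)-f(s+2\eta)$. Bound the last term by (4.5) and (4.4), and take expectations:
$$\widetilde F(s)\ge A-6\Lambda-14K\Lambda-120K\Lambda-2\sqrt{5K}\,\kappa\ \ge\ A-5\sqrt K\,\kappa.$$
Since $5\sqrt K=h/20$, this is (4.3).

*Step 3: $Y'$ is $n'$-good.* It suffices to show that $\widetilde F(s+y)-\widetilde F(s)\le\beta(y)+\kappa|y|$ for all $y$.

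For $|y|\ge h$, take expectations in (4.5) and use (4.3) and $4\Lambda\le0.01\kappa h$. This gives the stronger bound
$$\widetilde F(s+y)-\widetilde F(s)\le\beta(y)+\kappa|y|-0.03\,\kappa h. \tag{4.6}$$

For $0<|y|<h$, use convexity of $\widetilde F$, then (4.6) at $h\operatorname{sgn}y$, and then (4.4) twice:
$$\begin{aligned}\widetilde F(s+y)-\widetilde F(s)&\le\frac{|y|}h\big[\beta(h\operatorname{sgn}y)+0.97\kappa h\big]\\&\le2\ell sy+(6\Lambda h+0.97\kappa)|y|\\&\le\beta(y)+(12\Lambda h+0.97\kappa)|y|.\end{aligned}$$
Since $12\Lambda h=0.012\kappa$, the proof is complete. ∎

### 4.3 End of the proof of Theorem 1

Start with $n=M$ and $Y=x$, and apply Lemma 4 until $n<2n_*$. This takes at most $\log_2M$ steps. The result is a coin strategy of length $M-n$ whose endpoint is $n$-good and satisfies
$$F(\sqrt n)\ge u(M,x)-5\cdot10^5K\Lambda\log_2M.$$
Take $v_i=0$ in the remaining $n$ rounds. The expected regret is then $F(0)$. By convexity and (4.2),
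$$F(0)\ge2F(\sqrt n)-F(2\sqrt n)\ge F(\sqrt n)-3\Lambda n-\kappa\sqrt n\ge F(\sqrt n)-10^{11}K\Lambda.$$
This proves the lower bound in (1.2) with $C=10^{11}$. We have not tried to optimize this constant.

By (2.4), the right side of (1.2) exceeds $u(M,x)$ by at most $c_N(1+\frac14\log M)/(2\sqrt M)$. So only the uniform lower bound in (1.3) remains.

Let $R=\sqrt{3M\log M}$ and $x'_j=\max(x_j,\Phi(x)-R)$. Let $x'+Z$ be the endpoint of the strategy just constructed for $x'$. If $x_i=\Phi(x)$, then
$$\Phi(x'+Z)\le\Phi(x+Z)+\sum_j(Z_j-Z_i-R)_+.$$
By the Azuma–Hoeffding inequality, the sum has mean at most $NMe^{-R^2/(2M)}=N/\sqrt M$. Also $u(M,x')\ge u(M,x)$ and $\operatorname{osc}(x')^2\le3M\log M$. Therefore
$$V_M(x)\ge\mathbb E\Phi(x+Z)\ge u(M,x)-O_N(M^{-1/2}\log^2M),$$
uniformly in $x$. ∎

## 5. The four-expert comb: proof of Theorem 2

Let $a_i$ be the gap between the two leading experts after $i$ rounds. In one round the player gains $1/2$ in expectation. The maximum gains $1/2$ in expectation if $a_i\ge1$, and gains $1$ if $a_i=0$. Hence
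$$R_M=\tfrac12\sum_{i<M}\mathbb P(a_i=0).$$

After the first round, the three consecutive gaps are $(0,1,0)$. From then on they have the form $(a,j-a,a)$ with $0\le a\le j$ and $j\ge1$. The pair $(a,j)$ moves as follows.

- From $(0,j)$ it moves to $(1,j)$.
- For $0<a<j$ it moves to $(a\pm1,j)$, each with probability $1/2$.
- From $(j,j)$ it moves to $(j-1,j)$ or $(j,j+1)$, each with probability $1/2$.

**The generating function.** Let $z=1/\cosh k\in(0,1)$, and let $f_j(a)=\sum_iz^i\,\mathbb P_{(a,j)}(a_i=0)$. The one-step equations at $a=0,\dots,j-1$ give
$$f_j(a)=\coth k\,\big[e^{-ka}+\beta_j\cosh(kj)\cosh(ka)\big]\qquad(0\le a\le j)$$
for some constants $\beta_j$. The equation at $a=j$ says that $f_{j+1}(j)$ equals this expression evaluated at $a=j+1$. That is,
$$\beta_j-\beta_{j+1}=d_j:=\frac{e^{-kj}-e^{-k(j+1)}}{\cosh(kj)\cosh(k(j+1))}.$$
Since $0\le f_j\le1/(1-z)$, we have $\beta_j\to0$, so $\beta_1=\sum_{j\ge1}d_j$.

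Put $D=\sum_{j\ge0}d_j$. Starting from the origin,
$$\sum_iz^i\,\mathbb P(a_i=0)=1+zf_1(0)=(1+D)\coth k.$$
Consequently,
$$\mathcal R(z):=\sum_MR_Mz^M=\frac{z\,(1+D)}{2(1-z)\sqrt{1-z^2}}.$$

In terms of $q=e^{-k}$,
$$d_j=\frac{4(1-q)q^{3j+1}}{(1+q^{2j})(1+q^{2j+2})},$$
so $D$ is analytic for $|q|<1$. The map $z=2q/(1+q^2)$ sends this disc conformally onto $\Omega=\mathbb C\setminus\big((-\infty,-1]\cup[1,\infty)\big)$. Thus $\mathcal R$ is analytic on $\Omega$.

**Behaviour at $z=1$.** Let $z\to1$ with $|\arg(1-z)|\le3\pi/4$. Then $k\sim\sqrt{2(1-z)}$, and eventually $|\arg k|\le2\pi/5$. In the sector $|\arg y|\le2\pi/5$, the quantity $|\cosh y|$ is bounded below. The function $\psi(y)=e^{-y}/\cosh^2y$ and its derivatives decay exponentially there.

With $y_j=k(j+\frac12)$ we have, uniformly in $j$,
$$d_j=\frac{2\sinh(k/2)\,e^{-y_j}}{\cosh^2y_j+\sinh^2(k/2)}=k\,\psi(y_j)\big(1+O(|k|^2)\big).$$
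The midpoint rule along the ray through $k$, followed by Cauchy's theorem, gives
$$D=\int_0^\infty\psi(y)\,dy+O(|k|^2)=\frac\pi2-1+O(|1-z|).$$
Therefore
$$\mathcal R(z)=\frac\pi{4\sqrt2}(1-z)^{-3/2}+O(|1-z|^{-1/2}).$$

**Behaviour at $z=-1$.** Replacing $z$ by $-z$ replaces $q$ by $-q$. It therefore replaces $d_j$ by
$$(-1)^{j+1}\coth(k/2)\,d_j=2(-1)^{j+1}\psi(y_j)\big(1+O(|k|^2)\big).$$
Pairing consecutive terms bounds the sum by $2\int|\psi'|+O(|k|)=O(1)$, where the integral is along the ray. Hence $\mathcal R(z)=O(|1+z|^{-1/2})$ as $z\to-1$ with $|\arg(1+z)|\le3\pi/4$.

**Coefficients.** We use the Flajolet–Odlyzko transfer theorem [FS, Theorems VI.3 and VI.5]. It says that a function analytic on $\Omega$ which is $O(|1\mp z|^{-1/2})$ in these two sectors has Taylor coefficients $O(M^{-1/2})$. Apply it to $\mathcal R(z)-\frac\pi{4\sqrt2}(1-z)^{-3/2}$.

The $M$-th coefficient of $(1-z)^{-3/2}$ is $2\sqrt{M/\pi}+O(M^{-1/2})$. So $R_M=\sqrt{\pi M/8}+O(M^{-1/2})$. The upper bound on $V_M(0)$ is Theorem 1 with the value $c_4=\sqrt{\pi/8}$ from [BEZ]. ∎

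## 6. Geometric stopping: proof of Theorem 3

By scaling, $w_\lambda(x)=\sup_\sigma\mathbb E\Phi\big(x+\lambda^{-1/2}\int_0^\zeta\sigma\,dW\big)$, where $\zeta$ is an independent exponential time of mean one. As in (2.4), for $\lambda\le\lambda'$,
$$0\le w_\lambda-\Phi\le\gamma_N\lambda^{-1/2},\qquad 0\le w_\lambda-w_{\lambda'}\le\gamma_N(\lambda^{-1/2}-\lambda'^{-1/2}). \tag{6.1}$$

**Upper bound.** Let $k=\sqrt{2\delta}$, and let $w\in\mathcal C$ be a mollification of $w_\delta$ by an even kernel. By (2.2) and convexity of $\Phi$, we have $\partial_v^2w\le k^2(w-\Phi)$.

Fix $x$, and choose $i$ with $x_i=\Phi(x)$. The function $\varphi(y)=w(x+yv)-x_i-yv_i$ satisfies $\varphi''\le k^2\varphi$. By variation of constants,
$$\varphi(1)\le\varphi(0)\cosh k+\varphi'(0)\frac{\sinh k}k.$$
With $p=e_i+\frac{\sinh k}k(\nabla w(x)-e_i)$, this reads
$$w(x+v)-p\cdot v\le\Phi(x)+(w(x)-\Phi(x))\cosh k\qquad(v\in H). \tag{6.2}$$

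The entries of $p$ sum to one, but one may be negative. Let $\nu$ be the total negative mass of $p$, and put $p'=p_+/(1+\nu)\in\mathcal P$. Given $v$, let $v'\ge v$ be obtained by setting to $1$ the coordinates where $p$ is negative. Then $w(x+v)\le w(x+v')$ and $p\cdot v'=p_+\cdot v-\nu\le p'\cdot v$. So (6.2) also holds with $p'$ in place of $p$.

Removing the mollification gives $\mathcal Tw_\delta\le\Phi+(w_\delta-\Phi)\cosh k$. Since $(1-\delta)\cosh k\le(1-\delta)e^\delta\le1$, we obtain
$$\delta\Phi+(1-\delta)\mathcal Tw_\delta\le w_\delta.$$
The map $f\mapsto\delta\Phi+(1-\delta)\mathcal Tf$ is a monotone contraction that preserves $\mathcal C$. Iterating it shows that $V^\delta\le w_\delta$ and $V^\delta\in\mathcal C$.

**Lower bound.** Write $V=V^\delta$ and $\lambda=\delta/(1-\delta)$. Define the commuting operators
$$\Delta_vf(x)=f(x+v)+f(x-v)-2f(x),\qquad A_vf(x)=\int_{-1}^1(1-|y|)f(x+yv)\,dy.$$
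Then $\partial_v^2A_vf=\Delta_vf$, and for convex $f$ we have $f\le A_vf\le f+\frac16\Delta_vf$. By (2.3), the upper bound just proved, and (6.1),
$$\tfrac12\Delta_vV\le\mathcal TV-V=\lambda(V-\Phi)\le2\gamma_N\sqrt\delta. \tag{6.3}$$

Let $\overline V=\big(\prod_{v\in H}A_v\big)V$. It is Lipschitz, and it is $C^2$ because the product contains $A_{e_1}\cdots A_{e_N}$. By (6.3) and convexity of $V$ and $\Phi$, for each $v\in H$,
$$\tfrac12\partial_v^2\overline V=\tfrac12\Big(\prod_{v'\ne v}A_{v'}\Big)\Delta_vV\le\lambda\Big(\prod_{v'\ne v}A_{v'}\Big)(V-\Phi)\le\lambda(\overline V-\Phi).$$
Itô's formula for $e^{-\lambda t}\overline V(X_t)$ now gives $w_\lambda\le\overline V$.

By (6.3), $\overline V\le V+\frac23K\gamma_N\sqrt\delta$. By (6.1), $w_\delta\le w_\lambda+\gamma_N\sqrt\delta$. Since $1+\frac23K\le K$, we conclude that $w_\delta\le V+K\gamma_N\sqrt\delta$. ∎

## 7. Three experts: proof of Theorem 4

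We use a lattice version of the three-expert PDE solution [KKW, BEZ], with modified initial data.

Let $Z$ be independent of $S$ and take the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Put $G_m(y)=\mathbb E(S_m+Z-y)_+$. For integers $x_1\ge x_2\ge x_3$ define
$$a=x_1-x_2,\qquad a'=x_1+x_2-2x_3\ge a,\qquad P_m(x)=x_1+G_m(a)+\tfrac13G_m(a').$$
Extend $P_m$ symmetrically to $\mathbb Z^3$. Then $P_0\ge\Phi$, and
$$P_M(0)=\tfrac23\mathbb E|S_M+Z|=\tfrac23\mathbb E|S_M|+\tfrac13\mathbb P(S_M=0).$$

**Upper bound.** We show that $\mathcal TP_m\le P_{m+1}$. The second difference of $G_m$ is $g(y)=\mathbb P(S_m+Z=y)$. On the parity class of $m$ it equals $\frac12\mathbb P(S_m=y)$. On the other class it is the average of its two neighbouring values. So $g$ is even, and nonincreasing for $y\ge0$.

Let $q(y)=\frac12[G_m(y-1)-G_m(y+1)]$. This function is nonnegative and nonincreasing, with $q(0)=\frac12$. Therefore
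$$p=(1,0,0)-q(a)(1,-1,0)-\tfrac13q(a')(1,1,-2)$$
is a probability vector, and it gives equal weight to tied experts. By permuting tied experts, we may thus assume that a move $v$ leaves $x+v$ ordered. Then
$$P_m(x+v)-p\cdot v-P_{m+1}(x)=\rho(a,v_1-v_2)+\tfrac13\rho(a',v_1+v_2-2v_3), \tag{7.1}$$
where $\rho(y,j)=G_m(y+j)+jq(y)-G_{m+1}(y)$. Since $G_{m+1}(y)=\frac12[G_m(y+1)+G_m(y-1)]$,
$$\rho(y,\pm1)=0,\qquad\rho(y,0)=-\tfrac12g(y),\qquad\rho(y,\pm2)=\tfrac12g(y)+g(y\pm1).$$

We check that (7.1) is nonpositive for every move.

- If $v_1\ne v_2$, it is zero.
- If $v=0$ or $v=\mathbf 1$, both terms are nonpositive.
- If $v=(1,1,0)$, it equals $-\frac12g(a)+\frac16g(a')+\frac13g(a'+1)\le0$.
- If $v=(0,0,1)$, the ordering of $x+v$ forces $a'\ge a+2$. Then it equals $-\frac12g(a)+\frac16g(a')+\frac13g(a'-1)\le0$.

Hence $V_m\le P_m$ on $\mathbb Z^3$.

**Lower bound.** We show by induction that $V_m(x)=P_m(x)$ whenever $a+m$ is odd. For $m=0$ we have $a'\ge a\ge1$, so $P_0(x)=x_1$.

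Now let $a+m+1$ be odd. If all three experts are tied, the adversary advances one of them uniformly at random. Otherwise it plays $(1,0,0)$ or $(0,1,1)$, each with probability $1/2$.

After permuting tied experts, each of these moves leaves $x+v$ ordered and has $v_1\ne v_2$. So (7.1) vanishes, and the induction hypothesis applies at $x+v$. Under both distributions, $\mathbb E[p\cdot v]$ is the same for all $p\in\mathcal P$. Hence $V_{m+1}(x)\ge P_{m+1}(x)$. This completes the induction and proves the formula for odd $M$.

For even $M$, the adversary first advances a uniformly random pair of experts. The new state has $a=0$, and $m=M-1$ is odd, so $V_m=P_m$ there. For this move, (7.1) equals $\frac13(g(1)-g(0))$, which is zero because $m$ is odd. Thus $V_M(0)=P_M(0)$ in this case too.

The asymptotic expansion follows from Stirling's formula. ∎
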